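\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\sx}{\mathsf x}
\newcommand{\const}{\mathrm{const}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{thm}{Theorem}
\newtheorem{pr}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Heun operators in many variables]{Heun operators in many variables and the uniqueness of the Ruijsenaars--van Diejen Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the integrable nearest-neighbour difference operators in $n\ge3$ variables that are invariant under signed permutations. No ansatz is made for the form of the coefficients. Up to gauge, such an operator either separates variables or is the elliptic Ruijsenaars--van Diejen Hamiltonian or one of its trigonometric or rational degenerations. This is the difference analogue of the theorem of Ochiai, Oshima and Sekiguchi. We also show, for every $n\ge2$, that the trigonometric Hamiltonians are singled out among operators with pair interactions by a raising property on symmetric rational functions with poles on the Askey--Wilson grid.
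\end{abstract}

\maketitle

\section{Introduction}

The Heun operator has a distinguished place in the theory of integrable systems. In elliptic form it is the one-particle case of the Inozemtsev Hamiltonian \cite{Inozemtsev}, and a theorem of Ochiai, Oshima and Sekiguchi \cite{OOS,OS} shows that no other external field is possible. A Schr\"odinger operator in $n\ge3$ variables that belongs to a complete commuting family with $B_n$ symmetry is either a sum of one-variable operators or an Inozemtsev Hamiltonian, possibly degenerate. The purpose of this paper is to prove the corresponding theorem for difference operators.

Difference versions of the Heun operator have been reached from two directions. The first starts from the relativistic systems of Ruijsenaars \cite{Rui87}. Their $BC_n$ version, with one pair coupling and eight external couplings, is due to van Diejen \cite{Diejen}. Komori and Hikami \cite{KH1,KH2} proved its integrability, and Takemura \cite{Takemura} derived from it the degenerations $A^{(1)},\dots,A^{(4)}$. The second direction defines Heun operators by a raising action, originally on polynomials \cite{BVZ,BTVZ}. Tsujimoto, Vinet and Zhedanov \cite{TVZ} replaced polynomials by rational functions with poles on the Askey--Wilson grid. The resulting rational Heun operator is equivalent to $A^{(1)}$ \cite{TVZ2}, and the $q$-linear grid leads in the same way to $A^{(2)}$ \cite{TVZ3}. The extension of this theory to many variables is raised at the end of \cite{TVZ}. In \cite{TVZ2} it is asked more specifically whether the many-particle Hamiltonians can be defined by raising conditions.

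The uniqueness results known to us on the difference side start from an ansatz. In type $A$, Byatt-Smith and Braden \cite{BB} solved the functional equation produced by the ansatz of Ruijsenaars, under a hypothesis on the poles. Inozemtsev and Sasaki \cite{IS} studied a classical two-particle ansatz of type $BC$. Rains \cite{Rains} obtains the van Diejen system from an elliptic double affine Hecke algebra, where the elliptic curve and the polar conditions are part of the input.

We shall prescribe only the shifts that may occur in three commuting operators. The coefficients may be arbitrary meromorphic functions of the variables and of the step. It will turn out that, unless the variables separate, commutativity alone produces the pair interaction, the Weierstrass function and the eight external couplings. The conditions on the external field reduce to a single linear functional equation, and its solution says that the one-body part is a Heun operator. We shall then answer the question of \cite{TVZ2} for operators with pair interactions: the raising property leads to the same Hamiltonians as integrability does.

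The paper is laid out in the following way. Section \ref{sec:def} poses the classification problem and states its solution, and Section \ref{sec:vD} identifies the answer with the Ruijsenaars--van Diejen Hamiltonians. In Section \ref{sec:comm} commutativity is reduced to three functional equations. The first is solved in Section \ref{sec:pair}. The linear equation just mentioned is treated in Section \ref{sec:key} and is applied to the other two in Sections \ref{sec:pot} and \ref{sec:Heun}. One degenerate case is left over, and Section \ref{sec:sep} shows that it is separable. The raising property is the subject of Section \ref{sec:raise}. Section \ref{sec:concl} contains concluding remarks.

\section{Integrable difference operators and Heun pairs}\label{sec:def}

Let $T_j$ be the shift $x_j\to x_j+2\eta$ on functions of $x=(x_1,\dots,x_n)$. We put $x_{-j}=-x_j$ and $T_{-j}=T_j^{-1}$. The indices $i,j,k$ run over $\pm1,\dots,\pm n$ unless a range is shown, and \emph{invariant} means invariant under signed permutations.

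An operator has \emph{level} $r$ if it is invariant, is a combination of the shifts $T^\mu=T_1^{\mu_1}\cdots T_n^{\mu_n}$ with $\mu\in\{0,\pm1\}^n$ and $\sum|\mu_j|\le r$, and contains $T_1\cdots T_r$ with a nonzero coefficient. An operator of level one is thus
\begin{equation}\label{H}
H=\sum_i A_i(x)\,T_i+V(x).
\end{equation}

Periodic functions commute with all shifts, so they can be substituted for the parameters of any commuting family. To exclude this we take the coefficients in one of the following fields $\cF$.
\begin{itemize}
\item[(I)] The step is a variable, and $\cF$ consists of all meromorphic functions of $(x,\eta)$ on $\C^n\times\{|\eta|<\eta_0\}$.
\item[(II)] The step is fixed, and $\cF$ is the field of rational functions on $E^n$. Here $E=\C/\Lambda_0$ is the additive group, the multiplicative group or an elliptic curve, and $\eta$ has infinite order in $E$.
\end{itemize}
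Case (II) contains the $q$-difference operators with rational coefficients when $q$ is not a root of unity. In both cases
\begin{equation}\label{aper}
f\in\cF,\quad \mu\in\Z^n,\quad T^\mu(f)=f\qquad\Longrightarrow\qquad \partial_\mu f=0 .
\end{equation}
In case (I), expand $f$ in powers of $\eta$ near a generic $x$. The relation $\partial_\mu f+\eta\,\partial_\mu^2f+\dots=0$ shows that $\partial_\mu f$ has no lowest term. In case (II), the stabilizer of $f$ is Zariski closed and therefore contains the image of $\C\mu$.

The question to be answered is this.

\medskip
\emph{Determine the operators $H=H_1$ for which there are pairwise commuting operators $H_1,H_2,H_3$ of levels $1,2,3$ with coefficients in $\cF$.}
\medskip

This asks less than complete integrability, which requires commuting operators of all levels $1,\dots,n$.

A \emph{gauge transformation} is a substitution $T_j\to\chi_jT_j$, $1\le j\le n$, with nonzero meromorphic $\chi_j$ such that the operators $\chi_jT_j$ commute. On every generic lattice $x+2\eta\Z^n$ it is conjugation by a function.

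By Weierstrass factorization, any nonzero even meromorphic functions $G$ and $\omega$ of one variable can be written as
\begin{equation}\label{fact}
G(y)=P(y-\eta)P(-y-\eta),\qquad \omega(y)=A(y-\eta)A(-y-\eta).
\end{equation}
We then form the operator with pair interactions
\begin{equation}\label{pairH}
H[G,\omega,V]=\sum_i A(x_i)\prod_{k\ne\pm i}P(x_i-x_k)\,T_i+V(x).
\end{equation}
Section \ref{sec:comm} will show that, up to gauge, it does not depend on the choice of $P$ and $A$.

Let $\wp$ be the Weierstrass function with arbitrary invariants $g_2,g_3$, and let $\Lambda$ be its group of periods. We speak of the elliptic, trigonometric or rational case according as $\Lambda$ has rank $2$, $1$ or $0$. In the two degenerate cases $\wp$ is a M\"obius transform of
\[
X(y)=2\cosh\kappa y\qquad\text{or}\qquad X(y)=y^2,
\]
and we write $X_j=X(x_j)$. The letter $\tau$ runs over the half-periods $\frac12\Lambda/\Lambda$. We always require $\Z\eta\cap\Lambda=\{0\}$, and we put
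\begin{equation}\label{G}
G(y)=\beta_0+\frac{\beta_1}{\wp(y)-\wp(\eta)}\quad(\beta_1\neq0),\qquad G_\tau(y)=G(y+\tau),\qquad \rho=\Res_{y=\eta}G .
\end{equation}
In the degenerate cases this reads $G=G_\infty+\gamma/(X-X(\eta))$ with $\gamma\ne0$.

The central object is the five-dimensional space
\begin{equation}\label{L}
\cL=\left\{\frac{Q(\wp(y))}{\wp'(y)^2\,\bigl(\wp(2y)-\wp(2\eta)\bigr)}\ :\ \deg Q\le4\right\},
\end{equation}
which deforms the space of external potentials $Q(\wp)/\wp'^2$ of \cite{OS}. The denominator is a monic quartic polynomial in $\wp$. Let $d=0,2,3$ in the elliptic, trigonometric and rational case respectively. Then $\cL$ consists of the even functions in $\C(\wp,\wp')$ whose poles are simple and lie in $\pm\eta+\frac12\Lambda$, and which in the degenerate cases are $O(X^d)$ as $X\to\infty$. It has the basis
\begin{equation}\label{basis}
1,\ X,\dots,X^d\quad\text{and}\quad G_\tau\quad(\tau\in\tfrac12\Lambda/\Lambda).
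\end{equation}
For $\phi\in\cL$ we set
\begin{equation}\label{sharp}
\phi^\sharp(y)=\frac{\wp(2y)-\wp(4\eta)}{\wp(2y)-\wp(2\eta)}\,\phi(y+\eta)\,\phi(y-\eta).
\end{equation}
We call $(\phi,\omega)$ a \emph{Heun pair} if $\omega\neq0$ and
\begin{equation}\label{Heunpair}
\phi\in\cL,\qquad \omega-\phi^\sharp\in\cL .
\end{equation}
The corresponding \emph{Heun operator} is $A(x)T+A(-x)T^{-1}+\phi(x)$, with $A$ as in \eqref{fact}. The rational Heun operator of \cite{TVZ} is the trigonometric instance (Section \ref{sec:raise}).

Each $\phi\in\cL$ has an $n$-body extension, defined up to an additive constant. In the elliptic case it is
\begin{equation}\label{Vn}
V_n[\phi]=\sum_\tau p_\tau\prod_{j=1}^nG_\tau(x_j)\qquad\text{for}\qquad \phi=\sum_\tau p_\tau G_\tau+\const .
\end{equation}
In the degenerate cases it is the limit of \eqref{Vn} modulo constants, with $\beta_0,\beta_1$ and $Q$ kept fixed. This limit exists by Proposition \ref{pr:Vn}.

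\begin{thm}\label{thm:main}
Let $n\ge3$, and let $H=H_1,H_2,H_3$ be pairwise commuting operators of levels $1,2,3$ with coefficients in $\cF$. Then, apart from countably many values of $\eta$ in case {\rm(I)}, $H$ is gauge equivalent to one of the following:
\begin{itemize}
\item[(a)] $\sum_{j=1}^n h(x_j)$;
\item[(b)] $\sum_{j=1}^n\prod_{1\le k\le n,\,k\ne j}(X_j-X_k)^{-1}\,h(x_j)$;
\item[(c)] $H[G,\omega,V_n[\phi]]$, with $G$ given by \eqref{G} and $(\phi,\omega)$ a Heun pair.
\end{itemize}
In {\rm(a)} and {\rm(b)}, $h$ is an operator of level one in a single variable.
\end{thm}

The operators (a) and (b) separate variables for any $h$. In case (b), which is of St\"ackel type, products of solutions of $h\psi=(E_1X^{n-1}+\dots+E_n)\psi$ are eigenfunctions with eigenvalue $E_1$. In case (c) the Heun condition is also sufficient, in the following sense.

\begin{thm}\label{thm:conv}
For $n\ge2$, every operator in {\rm(c)} commutes with an operator of level two.
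\end{thm}

We shall often prove an identity in the elliptic case and extend it \emph{by continuity}. This is legitimate because $\wp$ is meromorphic in $(y,g_2,g_3)$, and the elliptic pairs $(g_2,g_3)$ with $\Z\eta\cap\Lambda=\{0\}$ are dense in $\C^2$.

\section{Identification with the Ruijsenaars--van Diejen Hamiltonians}\label{sec:vD}

Consider the elliptic case, with $\phi$ as in \eqref{Vn}. The first factor in \eqref{sharp} equals $1$ on $\frac12\Lambda$ and cancels the poles of the other two on $\pm2\eta+\frac12\Lambda$. Hence $\phi^\sharp$ has at most simple poles on $\pm\eta+\frac12\Lambda$, and its only other singularities are
\begin{equation}\label{double}
\phi^\sharp(y)=-\frac{\rho^2p_\tau^2}{(y-\tau)^2}+O(1),\qquad y\to\tau .
\end{equation}
So $(\phi,\omega)$ is a Heun pair exactly when $\omega$ is a nonzero even elliptic function with the same description.

Rescaling $G$ can be compensated by rescaling $\phi$ and $\omega$. Factoring $G$ and $\omega$ into sigma functions, we may therefore take
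\begin{equation}
P(x)=\frac{\sigma(x+\nu_0)}{\sigma(x)},\qquad
A(x)=C\,\frac{\prod_{s=1}^8\sigma(x+\eta+\nu_s)}{\sigma(2x)\,\sigma(2x+2\eta)} .
\end{equation}
Condition \eqref{double} now fixes each $p_\tau$ up to sign. For instance,
\[
p_0=\pm\frac{C\prod_{s=1}^8\sigma(\nu_s)}{2\,\sigma(\nu_0)\,\sigma(\nu_0-2\eta)},
\]
and the other $p_\tau$ are proportional to the corresponding products of co-sigma functions. The signs are immaterial. Indeed, $\nu_1\to-\nu_1$ preserves $\omega$ and changes the sign of $p_0$ alone, while $\nu_1\to\nu_1+2\tau$, with $C$ rescaled, preserves $\omega$ and changes the signs of $p_0$ and $p_\tau$.

With these data \eqref{pairH} is the Hamiltonian of \cite{Diejen,KH1}, in the form used in \cite{Rui04,AN}. The elliptic members of (c) are therefore exactly the nine-parameter Ruijsenaars--van Diejen Hamiltonians, up to gauge, a constant factor and an additive constant. They are known to belong to commuting families of levels $1,\dots,n$ \cite{KH1,KH2,Rains}; this fact is not used below. The other members of (c) are their limits.

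\section{The commutativity conditions}\label{sec:comm}

Write $a_i=A_iT_i$ and $\Delta_if=T_i(f)-f$. Given an even function $G$, put
\begin{equation}\label{fDG}
f_{ij}=G(x_i-x_j+\eta),\qquad D_a(u)=G(a+u)-G(a-u),\qquad \Gamma_a(u)=G(a+u)\,G(a-u).
\end{equation}
Given an invariant function $\lambda$ of $n-1$ variables, let $\lambda_i$ be its value with $x_{|i|}$ omitted. We abbreviate $x'=(x_3,\dots,x_n)$.

\begin{pr}\label{pr:normal}
Under the hypotheses of Theorem \ref{thm:main} there are nonzero even functions $G,\omega$ and invariant functions $\lambda,U$ such that, for $j\neq\pm i$,
\begin{gather}
f_{ij}^{-1}a_ia_j=f_{ji}^{-1}a_ja_i=:b_{ij},\qquad a_ia_{-i}=\omega(x_i+\eta)\prod_{k\neq\pm i}f_{ik},\label{rel}\\
H_2=\sum_{\{i,j\}}b_{ij}+\sum_i\lambda_ia_i+U .\label{H2}
\end{gather}
In particular $H$ is gauge equivalent to $H[G,\omega,V]$.
\end{pr}

\begin{proof}
Let $b_{ij}$ be the term of $H_2$ with shift $T_iT_j$, and define $f_{ij}\in\cF$ by $a_ia_j=f_{ij}b_{ij}$. The coefficients of $T_i^2T_j$ and $T_iT_j^2$ in $[H,H_2]$ show that $b_{ij}$ commutes with $a_i$ and $a_j$, hence with $f_{ij}$. Thus $T_iT_j(f_{ij})=f_{ij}$. Computing $a_ia_ja_i$ in two ways gives $f_{ij}=T_i(f_{ji})$.

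Similarly, the term of $H_3$ with shift $T_iT_jT_k$ commutes with $a_i$, $a_j$ and $b_{ij}$. This follows from the coefficients of $T_i^2T_jT_k$ and $T_iT_j^2T_k$ in $[H,H_3]$ and of $T_i^2T_j^2T_k$ in $[H_2,H_3]$. Hence $T_k(f_{ij})=f_{ij}$. This is the only use of $H_3$. By \eqref{aper} and invariance, $f_{ij}=G(x_i-x_j+\eta)$ for a single function $G$, and $f_{ij}=T_i(f_{ji})$ says that $G$ is even.

Let $\Omega_i=a_ia_{-i}$. Moving $a_j$ through $a_ia_{-i}$ with the first relation in \eqref{rel} gives
\[
\frac{T_j(\Omega_i)}{\Omega_i}=\frac{f_{ji}}{f_{ij}}\;T_i\!\left(\frac{f_{j,-i}}{f_{-i,j}}\right)=\frac{T_j(f_{ij}f_{i,-j})}{f_{ij}f_{i,-j}} .
\]
By \eqref{aper}, $\Omega_i/\prod_kf_{ik}$ depends on $x_i$ alone. This defines $\omega$, which is even because $\Omega_i=T_i(\Omega_{-i})$. Next, write the term of $H_2$ with shift $T_i$ as $\lambda_ia_i$. The coefficient of $T_i^2$ in $[H,H_2]$ gives $T_i(\lambda_i)=\lambda_i$, so $\lambda_i$ is free of $x_i$.

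Finally, \eqref{fact} shows directly that the terms $a_i'$ of \eqref{pairH} satisfy \eqref{rel}. By the first relation, $a_j\to a_j'$ for $1\le j\le n$ is a gauge transformation. By the second, it sends $a_{-j}$ to $a'_{-j}$.
\end{proof}

For an even function $\chi$ of one variable, put
\begin{equation}\label{Phi}
\Phi_\chi(u,v)=G(u-v+\eta)\bigl[\chi(u+\eta)-\chi(v-\eta)\bigr]+G(u-v-\eta)\bigl[\chi(v+\eta)-\chi(u-\eta)\bigr].
\end{equation}

\begin{pr}\label{pr:eqs}
Invariant operators satisfying \eqref{rel} and \eqref{H2} commute if and only if
\begin{gather}
f_{12}f_{13}+f_{21}f_{23}+f_{31}f_{32}=f_{21}f_{31}+f_{12}f_{32}+f_{13}f_{23},\label{E1}\\
V(u+\eta,v+\eta,x')-V(u-\eta,v-\eta,x')=\Phi_{\lambda(\cdot,x')}(u,v),\label{E2}\\
\Delta_iU=R_i:=\lambda_i\Delta_iV+\sum_{j\ne\pm i}\Pi_{ij}\,D_{x_j+2\eta}(x_i+\eta)\qquad(1\le i\le n).\label{E3}
\end{gather}
Here $\Pi_{ij}=\omega(x_j+\eta)\prod_l\Gamma_{x_j+\eta}(x_l)$, the product being over $1\le l\le n$ with $l\neq i,|j|$. Equation \eqref{E1} is absent when $n=2$.
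\end{pr}

\begin{proof}
We go through the shifts in $[H,H_2]$. The coefficients of $T_i^2T_j$, $T_i^2$ and $1$ vanish because $f_{ij}=T_i(f_{ji})$, $T_i(\lambda_i)=\lambda_i$ and $\lambda_{-i}=\lambda_i$ respectively.

The operator $m=(f_{ij}f_{ik}f_{jk})^{-1}a_ia_ja_k$ is symmetric in $i,j,k$, and $[a_i,b_{jk}]=(f_{ij}f_{ik}-f_{ji}f_{ki})\,m$. So the coefficient of $T_1T_2T_3$ gives \eqref{E1}.

The coefficient of $T_1T_2$ gives
\[
T_1T_2(V)-V=f_{12}\bigl(T_1(\lambda_2)-\lambda_1\bigr)+f_{21}\bigl(T_2(\lambda_1)-\lambda_2\bigr),
\]
which is \eqref{E2} with $x_1=u-\eta$ and $x_2=v-\eta$.

Since $[a_{-j},b_{ij}]=f_{ij}^{-1}\bigl(\Omega_{-j}-T_i(\Omega_j)\bigr)a_i$, the coefficient of $T_i$ gives
\[
\Delta_iU=\lambda_i\Delta_iV+\sum_{j\neq\pm i}f_{ij}^{-1}\bigl(T_i(\Omega_j)-\Omega_{-j}\bigr).
\]
Now $f_{ij}^{-1}T_i(\Omega_j)=\Pi_{ij}G(x_j+x_i+3\eta)$ and $f_{i,-j}^{-1}\Omega_j=\Pi_{ij}G(x_j-x_i+\eta)$. This is \eqref{E3}. The remaining coefficients are obtained by invariance.
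\end{proof}

Suppose that $G$ is constant. By \eqref{E2}, the function $V-G\cdot(\lambda_1+\lambda_2)$ is fixed by $T_1T_2$. Being even in $x_2$, it is also fixed by $T_1T_2^{-1}$, so by \eqref{aper} it is free of $x_1$ and $x_2$. Hence $\partial_1\partial_2V=0$, and by invariance $V$ is a sum of one-variable terms. This is case (a) of Theorem \ref{thm:main}.

From now on $G$ is not constant. By \eqref{aper}, no nonzero integer multiple of $\eta$ is a period of $G$. In case (I) this holds for all but countably many values of $\eta$. We discard these, as well as the values at which the functions above fail to specialize or the nonzero ones vanish identically.

\section{The pair interaction}\label{sec:pair}

Equation \eqref{E1} is the three-particle identity of Ruijsenaars \cite{Rui87}. The next statement is close to the results of \cite{BB,BB2}. We give a short proof that needs no hypothesis on the poles.

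\begin{pr}\label{pr:G}
Let $G$ be even and meromorphic, with no nonzero period in $\Z\eta$. Then \eqref{E1} holds if and only if $G$ has the form \eqref{G}.
\end{pr}

\begin{proof}
For elliptic $G$ of the form \eqref{G}, equation \eqref{E1} says that the residues of $\prod_{k=1}^3G(y-x_k)$ add up to zero. The degenerate cases follow by continuity.

Conversely, let $g(a)=G(a+\eta)$, so that $g(a)=g(-a-2\eta)$. Put $e(a)=g(a)+g(-a)$ and $o(a)=g(a)-g(-a)$. Since $4\eta$ is not a period, $e$ is not constant and $o\ne0$. Equation \eqref{E1} says that the points $(e,o)(a)$, $(e,o)(b)$, $(e,o)(c)$ are collinear whenever $a+b+c=0$, that is,
\begin{equation}\label{slope}
\frac{o(a)+o(a+c)}{e(a)-e(a+c)}=\frac{o(c)-o(a)}{e(c)-e(a)} .
\end{equation}
As $c\to0$, the left side behaves like $-2o(a)/(c\,e'(a))$. We compare with the right side.
\begin{itemize}
\item If $e$ has a pole at $0$, the leading term on the right is independent of $a$. Then $o$ is proportional to $e'$, and we put $F=e$.
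\item If $e$ is regular at $0$, then $o$ has a simple pole there and is proportional to $e'/(e-e(0))$. We put $F=1/(e-e(0))$.
\end{itemize}
In both cases $F$ is even, has a pole at $0$, and $(1:F:F')$ is a projective transform of $(1:e:o)$. So \eqref{slope} holds with $F,F'$ in place of $e,o$. Its left side is then
\[
-\frac2c-\frac c6\,\frac{F'''(a)}{F'(a)}+O(c^2).
\]
The pole of $F$ is therefore double, and after an affine change $F(c)=c^{-2}+O(c^2)$. The right side becomes $-2/c-2cF(a)+O(c^2)$. Hence $F'''=12FF'$, and $F=\wp$ for some $g_2,g_3$. Since $g$ is $\Lambda$-periodic, $\Z\eta\cap\Lambda=\{0\}$.

The poles of $g$ include $0$ and are permuted by $a\to-a-2\eta$. In the first case they all lie in $\Lambda$, which is impossible. In the second case
\[
g=C_0+\frac{C_1+C_2\wp'}{\wp-C_3}
\]
has a simple pole at $0$, hence one at $-2\eta$, so $C_3=\wp(2\eta)$. The only other possible pole modulo $\Lambda$ is $2\eta$, and it would force a pole at $-4\eta$. Thus $G$ is an even function in $\C(\wp,\wp')$ whose only poles are simple ones at $\pm\eta+\Lambda$. In the degenerate cases it is bounded as $X\to\infty$. This gives \eqref{G}.
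\end{proof}

\section{A functional equation for the space $\cL$}\label{sec:key}

Let $G$ be given by \eqref{G}. For an even meromorphic function $\chi$ define
\begin{align}
\Psi_\chi(u,v)&=\chi(v+2\eta)D_{v+3\eta}(u)-\chi(v)\bigl[D_{v+\eta}(u)+D_{v-\eta}(u)\bigr]+\chi(v-2\eta)D_{v-3\eta}(u),\label{Psi}\\
\cD\chi&=\Psi_\chi(u,v)-\Psi_\chi(v,u).
\end{align}
Both \eqref{E2} and \eqref{E3} will reduce to the equation $\cD\chi=0$. We use the notation
\[
\delta\chi(u)=\chi(u+\eta)-\chi(u-\eta),\qquad \chi_1\wedge\chi_2=\chi_1(u)\chi_2(v)-\chi_1(v)\chi_2(u),\qquad \Xi(a)=D_{a+\eta}\wedge D_{a-\eta}.
\]

Take the elliptic case, generic $u,v$, and an even elliptic function $\chi$. The function $D_a$ is odd in $a$ and vanishes for $a\in\frac12\Lambda$. Hence $\Xi$ is an odd elliptic function of $a$ which vanishes on $\frac12\Lambda$ and on $\pm\eta+\frac12\Lambda$. Its residues at $a=v+2\eta$, $v$, $v-2\eta$ are $-\rho$ times the three coefficients in \eqref{Psi}. Its other poles are obtained by exchanging $u$ with $v$ and by changing the sign of $a$. The residue theorem gives
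\begin{equation}\label{res}
\cD\chi=\frac1{2\rho}\sum_{\text{poles of }\chi}\Res\ \chi(a)\,\Xi(a).
\end{equation}

\begin{pr}\label{pr:key}
An even meromorphic function $\chi$ satisfies $\cD\chi=0$ if and only if $\chi\in\cL$.
\end{pr}

\begin{proof}
By \eqref{res} and continuity, $\cD$ vanishes on $\cL$. It remains to show that the space of solutions has dimension at most five.

Consider the $3\times3$ matrix whose rows are the coefficients $(C_+,C_0,C_-)$ of $\chi(v+2\eta)$, $\chi(v)$, $\chi(v-2\eta)$ in \eqref{Psi}, taken at $u=u_0+2\eta$, $u_0$, $u_0-2\eta$ with $u_0$ generic. At $v=u_0$ the first and last rows have simple poles with residues $(-\rho,-\rho,0)$ and $(0,\rho,\rho)$. The middle row is regular there. The coefficient of $(v-u_0)^{-2}$ in the determinant is therefore
\[
\rho^2\,(C_+-C_0+C_-)\big|_{u=v=u_0}=\rho^2\sum_{k=\pm1,\pm3}G(2u_0+k\eta)+\const .
\]
This has a pole at $u_0=2\eta$, so the matrix is invertible for generic $u_0$ and $v$.

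Suppose that there were six independent solutions. For generic $u_0$, some nonzero combination $\chi$ of them would vanish at the five points $u_0+2k\eta$, $|k|\le2$. Then $\Psi_\chi(v,u)=0$ for our three values of $u$ and generic $v$. Hence $\Psi_\chi(u,v)=0$ as well, and inverting the matrix gives $\chi=0$, a contradiction.
\end{proof}

We shall also need the functions $\psi_b(y)=\wp'(b)/(\wp(b)-\wp(y))$, which have residue $\mp1$ at $y=\pm b$. Comparing residues and parity gives
\begin{equation}\label{psi}
D_b=-\rho\,\delta\psi_b,\qquad \Gamma_b=\rho\,G(2b-\eta)\,\psi_{b-\eta}-\rho\,G(2b+\eta)\,\psi_{b+\eta}+\const .
\end{equation}
By \eqref{res} we have $\cD\psi_b=-\Xi(b)/\rho$, and so
\begin{equation}\label{wedge}
D_{b+\eta}\wedge\delta\Gamma_b=-G(2b-\eta)\,\Xi(b)=\rho\,G(2b-\eta)\,\cD\psi_b .
\end{equation}
By continuity, \eqref{psi} and \eqref{wedge} hold in all three cases.

\section{The potential}\label{sec:pot}

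\subsection{Construction of the solutions}
Putting $x_3=-\eta-\tau$ in \eqref{E1} shows that $V=G_\tau(u)G_\tau(v)$ and $\phi=G_\tau$ satisfy
\begin{equation}\label{two}
V(u+\eta,v+\eta)-V(u-\eta,v-\eta)=\Phi_\phi(u,v).
\end{equation}
Also $\Phi_1=0$. In the elliptic case, therefore, $V_2[\phi]$ solves \eqref{two} for every $\phi\in\cL$.

To pass to the degenerate cases, use the basis of $\cL$ formed by $1$ and the functions \eqref{L} with $Q=1,\wp,\wp^2,\wp^3$. It is holomorphic in $g_2,g_3$. By \eqref{aper} and evenness, the left side of \eqref{two} is an injective linear map on the $14$-dimensional space $\mathrm{Sym}^2\cL/\C$. So the coordinates of a solution are given by Cramer's rule from $14$ suitable points $(u,v)$, and the same points serve for all nearby $g_2,g_3$. It follows that $V_2[\phi]$ extends holomorphically to the degenerate cases, where it is still the unique solution of \eqref{two} in $\mathrm{Sym}^2\cL/\C$.

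It is easy to write down. For $\phi=p(X)$ with $p$ a polynomial,
\[
\Phi_\phi=G_\infty\bigl(\delta\phi(u)+\delta\phi(v)\bigr)+\gamma\,\frac{S(u+v)}{S(u-v)}\Bigl(p[X(u+\eta),X(v-\eta)]-p[X(u-\eta),X(v+\eta)]\Bigr).
\]
Here $p[\cdot,\cdot]$ is the divided difference, and $S(y)=2\sinh(\kappa y/2)$ or $S(y)=y$. One finds $V_2[\phi]=G_\infty(p(X_1)+p(X_2))+\gamma p^\circ$, where $X^\circ=0$ and
\begin{equation}\label{circ}
\begin{aligned}
&\text{trigonometric case:}&& (X^2)^\circ=X_1X_2/X(\eta),\\
&\text{rational case:}&& (X^2)^\circ=X_1+X_2,\qquad (X^3)^\circ=X_1^2+3X_1X_2+X_2^2-2\eta^2(X_1+X_2).
\end{aligned}
\end{equation}

A bar will denote the class of a function modulo functions free of its first variable. Define endomorphisms $M_a$ of $\cL/\C$ by $M_a\bar\phi=\overline{V_2[\phi](\cdot,a)}$. In the basis \eqref{basis} they are triangular, with diagonal entries $G_\infty$ on the powers of $X$ and $G_\tau(a)$ on $G_\tau$. They commute with each other, since they are diagonal in the elliptic case.

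\begin{pr}\label{pr:Vn}
Modulo constants, $V_n[\phi]$ extends holomorphically to the degenerate cases. It is the unique symmetric element of $\cL^{\otimes n}/\C$ such that
\begin{equation}\label{Vbar}
\overline{V_n[\phi]}=M_{x_2}\cdots M_{x_n}\bar\phi .
\end{equation}
The pair $V=V_n[\phi]$, $\lambda=V_{n-1}[\phi]$ satisfies \eqref{E2}.
\end{pr}

\begin{proof}
In the elliptic case \eqref{Vbar} and \eqref{E2} follow from \eqref{Vn} and \eqref{two}. A symmetric function free of $x_1$ is constant. So, in the holomorphic basis above, \eqref{Vbar} is a linear system with a constant injective matrix and a holomorphic right side. It is solvable for a dense set of $(g_2,g_3)$, hence for all, and \eqref{E2} persists by continuity.
\end{proof}

In the trigonometric case, for $\phi=c_2X^2+c_1X+\sum p_\tau G_\tau$, this gives
\begin{equation}\label{Vtrig}
V_n[\phi]=G_\infty^{n-1}\sum_{j=1}^n(c_2X_j^2+c_1X_j)+\frac{c_2\gamma\,G_\infty^{n-2}}{X(\eta)}\sum_{1\le j<k\le n}X_jX_k+\sum_\tau p_\tau\prod_{j=1}^nG_\tau(x_j).
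\end{equation}

\subsection{Uniqueness}
We now show that \eqref{E2} has no other solutions, except possibly when $G_\infty=0$.

\begin{pr}\label{pr:V}
In the situation of Theorem \ref{thm:main}, with $G$ not constant, one has for generic $x'$
\begin{equation}\label{local}
\lambda(\cdot,x')\in\cL,\qquad V(x_1,x_2,x')=V_2[\lambda(\cdot,x')](x_1,x_2)+(\text{a function of }x').
\end{equation}
In the elliptic case, and whenever $G_\infty\ne0$, there is $\phi\in\cL$ such that $V=V_n[\phi]$ and $\lambda=V_{n-1}[\phi]$ up to constants.
\end{pr}

\begin{proof}
We suppress $x'$. By \eqref{E2}, the function $\Theta(u,v)=\Phi_\lambda(u+\eta,v-\eta)-\Phi_\lambda(u-\eta,v+\eta)$ equals
\[
V(u+2\eta,v)+V(u-2\eta,v)-V(u,v+2\eta)-V(u,v-2\eta),
\]
which is even in $v$. Expanding \eqref{Phi} gives $\Theta(u,v)-\Theta(u,-v)=\cD\lambda$. So $\lambda\in\cL$ by Proposition \ref{pr:key}.

We claim that $V_2[\lambda]$, normalized to have no component along $1\otimes1$, lies in $\cF$. The quantities $\beta_0,\beta_1,\wp(\eta)$ are rational in the Taylor coefficients of $G$ at $0$, so $\wp(x_j)\in\cF$ by \eqref{G}. The same then holds for the holomorphic basis of $\cL$, and Cramer's rule proves the claim. The difference $V-V_2[\lambda]$ is fixed by $T_1T_2$ and is even in $x_2$, so \eqref{aper} gives \eqref{local}.

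Thus $\bar V=M_{x_2}\bar\lambda$. Under the stated assumption the $M_a$ are invertible for generic $a$. The function $(M_{x_2}\cdots M_{x_n})^{-1}\bar V$ is symmetric in $x_2,\dots,x_n$ and free of $x_2$, so it is a constant $\bar\phi$. Now apply \eqref{Vbar}.
\end{proof}

\section{The Heun condition}\label{sec:Heun}

The equations \eqref{E3} can hold only if $\Delta_2R_1=\Delta_1R_2$. Fix a generic $x'$ and put
\begin{equation}\label{hat}
\tilde\omega(y)=\omega(y)\prod_{l=3}^n\Gamma_y(x_l),\qquad
\hat\omega=\tilde\omega+\sum_{|j|\ge3}\Bigl(\Res_{y=x_j+\eta}\tilde\omega\Bigr)\psi_{x_j+\eta}.
\end{equation}
Thus $\hat\omega$ is $\tilde\omega$ with the poles that depend on $x'$ removed.

\begin{pr}\label{pr:closed}
Assume \eqref{local}, and write $\lambda$ for $\lambda(\cdot,x')$. With $x_1=u-\eta$ and $x_2=v-\eta$,
\[
\Delta_2R_1-\Delta_1R_2=\cD(\hat\omega-\lambda^\sharp).
\]
Hence $\Delta_2R_1=\Delta_1R_2$ if and only if
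\begin{equation}\label{star}
\hat\omega-\lambda^\sharp\in\cL\quad\text{for generic }x'.
\end{equation}
\end{pr}

\begin{proof}
Let $y_j=x_j+\eta$ and $\pi_j=\omega(y_j)\prod_{l\ge3,\,l\ne|j|}\Gamma_{y_j}(x_l)$. Separating the terms $j=\pm2$ in \eqref{E3} gives
\[
\Delta_2R_1=\delta_v\bigl[\lambda(v)\,\delta_uV_2[\lambda](u,v)\bigr]+\Psi_{\tilde\omega}(u,v)+\sum_{|j|\ge3}\pi_j\,D_{y_j+\eta}(u)\,\delta\Gamma_{y_j}(v),
\]
and $\Delta_1R_2$ is obtained by exchanging $u$ and $v$. The residue of $\tilde\omega$ at $y_j$ is $\rho\,G(2y_j-\eta)\pi_j$. By \eqref{wedge}, the second and third terms together contribute $\cD\hat\omega$ to the difference.

It remains to show that the first term contributes $-\cD\lambda^\sharp$. By continuity we may take the elliptic case, with $\lambda=\sum p_\tau G_\tau+\const$. The constant drops out, and the contribution is
\[
\sum_{\tau,\tau'}p_\tau p_{\tau'}\ \delta G_\tau\wedge\delta(G_\tau G_{\tau'}).
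\]
For $\tau\ne\tau'$, comparing residues gives $G_\tau G_{\tau'}=G(\eta+\tau+\tau')(G_\tau+G_{\tau'})+\const$. So the terms $(\tau,\tau')$ and $(\tau',\tau)$ cancel. For $\tau=\tau'$, let $b\to\tau$ in \eqref{wedge}. Since $D_{\tau+\eta}=\delta G_\tau$ and $\Gamma_\tau=G_\tau^2$, we get $\delta G_\tau\wedge\delta(G_\tau^2)=\frac\rho2\,\Xi'(\tau)$. The contribution is therefore $\frac\rho2\sum_\tau p_\tau^2\,\Xi'(\tau)$, and this equals $-\cD\lambda^\sharp$ by \eqref{double} and \eqref{res}. The last assertion follows from Proposition \ref{pr:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Let $(\phi,\omega)$ be a Heun pair, and take $V=V_n[\phi]$ and $\lambda=V_{n-1}[\phi]$. Then \eqref{E1}, \eqref{E2} and \eqref{local} hold by Propositions \ref{pr:G} and \ref{pr:Vn}.

In the elliptic case, both $\hat\omega$ and $\lambda^\sharp$ have at $\tau$ the polar part
\[
-\rho^2p_\tau^2\prod_{l=3}^nG_\tau(x_l)^2\,(y-\tau)^{-2},
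\]
and their other poles are simple and lie in $\pm\eta+\frac12\Lambda$. So \eqref{star} holds and $\Delta_2R_1=\Delta_1R_2$. By continuity this identity, and with it \eqref{star}, holds in all cases.

By \eqref{psi}, for $1\le i\le n$ we have $R_i=\Delta_iU_i$ with
\[
U_i=\lambda_iV-\rho\sum_{j\ne\pm i}\Pi_{ij}\,\psi_{x_j+2\eta}(x_i).
\]
These functions lie in the field (II) for $\Lambda_0=\Lambda$. From $\Delta_1\Delta_2(U_1-U_2)=0$ and two applications of \eqref{aper} we get $\partial_1\partial_2(U_1-U_2)=0$. Hence the invariant form $\sum_{i=1}^n\partial_iU_i\,dx_i$ is closed. Integrating it along the coordinate directions from a generic point gives a primitive which is a sum of specializations of the $\pm U_i$, and so is meromorphic. Let $U$ be the average of this primitive over signed permutations. Then $U-U_i$ is free of $x_i$, so \eqref{E3} holds. By Proposition \ref{pr:eqs}, the operator \eqref{H2} commutes with $H$.
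\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in the elliptic case and for $G_\infty\neq0$]
By Proposition \ref{pr:V}, $V=V_n[\phi]$ and $\lambda=V_{n-1}[\phi]$. Condition \eqref{star} holds for $\omega$. By the preceding proof it also holds with $\phi^\sharp$ in place of $\omega$. Therefore $\chi=\omega-\phi^\sharp$ satisfies $\hat\chi\in\cL$ for generic $x'$.

In particular $\chi\in\C(\wp)$. Choose $x'$ so that the functions $\Gamma_y(x_l)$ are finite and nonzero at the poles of $\chi$. Then \eqref{hat} shows that these poles are simple and lie in $\pm\eta+\frac12\Lambda$. In the degenerate cases the $\psi_b$ are bounded and $\Gamma_y(x_l)\to G_\infty^2\ne0$ as $X(y)\to\infty$, so $\chi=O(X^d)$. Hence $\chi\in\cL$ and $(\phi,\omega)$ is a Heun pair. This is case (c).
\end{proof}

\section{The separable degeneration}\label{sec:sep}

There remain the degenerate cases with $G_\infty=0$. Rescaling $H_2$, we may assume $\gamma=-1$ and take $P=1/S$. Then
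\begin{equation}\label{sepP}
P(x_j-x_k)P(x_j+x_k)=\frac1{X_j-X_k},\qquad \Gamma_y(x_l)=\frac1{(X(y+\eta)-X_l)(X(y-\eta)-X_l)} .
\end{equation}
So the shift terms of \eqref{pairH} already have the form (b), and only $V$ has to be examined.

By \eqref{local} we may write $\lambda(\cdot,x')=\sum_{k=0}^dc_kX^k+\sum_\tau p_\tau G_\tau$, with coefficients depending on $x'$. The coordinates of $\bar V=M_{x_2}\bar\lambda$ are symmetric in $x_2,\dots,x_n$. The coordinate along $G_\tau$ is $p_\tau G_\tau(x_2)$, so it is a constant multiple of $\prod_{l=2}^nG_\tau(x_l)$. For the other coordinates we use \eqref{star}, which shows that $\omega$ is rational in $X$ and that
\begin{equation}\label{asym}
\omega(y)\prod_{l=3}^n\Gamma_y(x_l)=\lambda^\sharp(y)+O(X^d),\qquad X=X(y)\to\infty .
\end{equation}

In the trigonometric case $\lambda^\sharp=c_2^2X^4/X(\eta)^2+O(X^3)$. By \eqref{sepP} and \eqref{asym}, $c_2^2/X(\eta)^2=\lim\omega/X^{2n}$, so $c_2$ is constant. By \eqref{circ}, the polynomial part of $\bar V$ is $-c_2X_1X_2/X(\eta)$. This is symmetric in $x_2,x_3$ only if $c_2=0$.

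In the rational case, \eqref{circ} shows that the polynomial part of $\bar V$ is
\[
-c_3X_1^2-(3c_3X_2-2\eta^2c_3+c_2)X_1 .
\]
Symmetry forces $c_3$ to be constant and $c_2=3c_3\sum_{l\ge3}X_l+\const$. On the other hand,
\[
4\lambda^\sharp=c_3^2X^6+(2c_2c_3+\const)X^5+O(X^4).
\]
By \eqref{sepP} and \eqref{asym}, the coefficient of $X^{2n+1}$ in the expansion of $\omega$ is
\[
\tfrac12c_3\Bigl(c_2-c_3\sum_{l\ge3}X_l\Bigr)+\const=c_3^2\sum_{l\ge3}X_l+\const .
\]
It cannot depend on $x'$, so $c_3=0$ and $c_2$ is constant.

In both cases $V$ is a linear combination of $1$, $\sum_{j=1}^nX_j$ and functions $\prod_{j=1}^n(X_j-\xi)^{-1}$ with constant $\xi$. Up to sign, these are the divided differences
\[
\sum_{j=1}^n\frac{r(X_j)}{\prod_{1\le k\le n,\,k\neq j}(X_j-X_k)}
\]
of $r=X^{n-1}$, $X^n$ and $(X-\xi)^{-1}$. So $H$ is gauge equivalent to an operator (b). This completes the proof of Theorem \ref{thm:main}. \qed

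\section{The raising property in many variables}\label{sec:raise}

We now take the trigonometric case in the multiplicative notation of \cite{TVZ}. Put $z_i=e^{\kappa x_i}$, $q^{1/2}=e^{\kappa\eta}$ and $\sx(z)=z+z^{-1}$, so that $X_j=\sx(z_j)$ and $q$ is not a root of unity. Let $\xi_k=\sx(\alpha q^k)$ be an Askey--Wilson grid with $\alpha^2\notin q^{\Z}$.

Denote by $\cR_m$ the space of symmetric rational functions of type $[m/m]$ in each variable, with poles at $\xi_1,\dots,\xi_m$:
\[
\cR_m=\Bigl\{N(X_1,\dots,X_n)\Big/\prod_{j=1}^n\prod_{k=1}^m(X_j-\xi_k)\ :\ N\text{ a symmetric polynomial},\ \deg_{X_j}N\le m\Bigr\}.
\]
An operator $H$ is \emph{raising} if $H\cR_m\subset\cR_{m+1}$ for all $m\ge0$. For $n=1$, conjugation by $X-\xi_0$ turns this into the definition of the rational Heun operator in \cite{TVZ}.

\begin{thm}\label{thm:raise}
Let $n\ge2$ and let $H=\sum_iA_iT_i+V$ with $A_i=A(z_i)\prod_{k\ne\pm i}P(z_i/z_k)$. Suppose that $A\neq0$, $P$ and $V$ are rational, that $P(0)=1$, and that $t=P(\infty)$ is finite and nonzero. Then $H$ is raising if and only if
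\begin{gather}
P(z)=\frac{1-tz}{1-z},\qquad A(z)=\frac{(z-\alpha)\sum_{s=0}^8\theta_sz^s}{z^2(1-\alpha qz)(1-z^2)(1-qz^2)},\qquad t^{2n-2}\theta_8=\alpha^2q^3\theta_0,\label{raiseA}\\
V=-\sum_iA_i+\frac C\varepsilon\Bigl[\prod_{j=1}^n\Bigl(1+\frac\varepsilon{X_j-\xi_1}\Bigr)-1\Bigr]+\const .\label{raiseV}
\end{gather}
Here $C=t^{n-1}\lim_{z\to\alpha q}(\sx(z)-\xi_1)A(1/z)$ and $\varepsilon=\xi_1-\sx(\alpha q/t)$, the middle term of \eqref{raiseV} being read as a polynomial in $\varepsilon$.

For $t\ne1,q$ these operators are trigonometric members of class {\rm(c)}. Conversely, a generic trigonometric member of {\rm(c)} is gauge equivalent to one of them, for a suitable $\alpha$.
\end{thm}

\begin{proof}
\emph{Necessity.} We adapt the interpolation argument of \cite{TVZ}. For $k=1,2$ apply $H$ to
\[
F_k=\prod_{j=1}^n\frac{X_j-c}{X_j-\xi_k}\in\cR_k
\]
and afterwards put $c=X_1$. Only the terms with $T_{\pm1}$ survive. Write $z=z_1$, $X_\pm=\sx(q^{\pm1}z)$ and $r_k=\prod_{j=2}^n(X_j-\xi_k)\cdot(HF_k)|_{c=X_1}$. Solving the two resulting linear equations gives
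\begin{equation}\label{cramer}
A_1\prod_{j=2}^n(X_j-X_1)=\frac{(X_+-\xi_1)(X_+-\xi_2)\,\bigl[r_1(X_--\xi_1)-r_2(X_--\xi_2)\bigr]}{(\xi_2-\xi_1)(X_+-X_1)(X_+-X_-)} .
\end{equation}
The right side has no pole on any divisor $z_1/z_2=\const$. So $(1-z)P(z)$ has no pole in $\C^*$, and this gives $P$. Note that
\begin{equation}\label{PP}
P(zz_k)P(z/z_k)=t\,\frac{X_k-\sx(tz)}{X_k-\sx(z)} .
\end{equation}

As a function of $X_1$, $r_1$ has at most simple poles at $\xi_1,\xi_2$. Likewise $r_2$ has at most simple poles at $\xi_1,\xi_3$; there is none at $\xi_2$ because $F_2=1$ for $c=\xi_2$. So in $\C^*$ the bracket in \eqref{cramer} has at most simple poles at $z=\alpha q$ and $z=(\alpha q^k)^{-1}$, $k=1,2,3$. The factor in front of it vanishes at $z=\alpha$, $\alpha q$, $(\alpha q^2)^{-1}$, $(\alpha q^3)^{-1}$. Hence $A$ has the form \eqref{raiseA}, with a Laurent polynomial in place of $\sum\theta_sz^s$.

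Now write $H=\sum_iA_i(T_i-1)+H1$, where $H1\in\cR_1$, and let $z\to\infty$. For $f\in\cR_m$, the function $Hf$ is bounded exactly when
\begin{equation}\label{bdd}
A_1(T_1-1)f+A_{-1}(T_{-1}-1)f
\end{equation}
is bounded. Let $A_{\pm1}=c_\pm z^\ell+O(z^{\ell-1})$ with $(c_+,c_-)\ne0$. If $\ell\ge2$, the choice $f=\prod_{j=1}^n(X_j-\xi_1)^{-1}$ forces $c_+=qc_-$. If $\ell\ge3$, the choice $f=\prod_{j=1}^n(X_j-\xi_1)^{-1}(X_j-\xi_2)^{-1}$ also forces $c_+=q^2c_-$, which is impossible. This proves \eqref{raiseA}.

Two raising operators with the same $A_i$ differ by a function $f\in\cR_1$ with $f^2\in\cR_2$, and such a function is constant. So \eqref{raiseV} will follow from sufficiency.

\emph{Sufficiency.} Let $f\in\cR_m$. The function $Hf$ is invariant, so it has no simple poles on the mirrors $z_i=z_j$, which include $z_i^2=1$. The poles at $qz_i^2=1$ are cancelled by $(T_i-1)f$. The expression \eqref{bdd} is bounded by the last condition in \eqref{raiseA}.

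By \eqref{PP} and the choice of $C$ and $\varepsilon$, the function $V$ is regular on the grid. The poles of $T_1f$ in $z$ are at $\alpha q^{k-1}$ and $(\alpha q^{k+1})^{-1}$, $1\le k\le m$. The one at $\alpha$ is cancelled by $A$, and none coincides with the pole $(\alpha q)^{-1}$ of $A$. Hence $Hf\in\cR_{m+1}$.

\emph{Identification.} By \eqref{fact} and \eqref{PP}, $G_\infty=t$ and $\gamma/X(\eta)=(1-t)(t-q)/(1+q)$. For $z\to\infty$ write
\[
t^{2n-2}A(z)=qcz^2+c'z+O(1),\qquad A(1/z)=cz^2+c''z+O(1).
\]
As a function of $x_1$, $V$ lies in $\cL$, and \eqref{PP} gives
\[
V=-(1+q)cX_1^2-\Bigl[c'+c''+c\,\frac{(1-t)(t-q)}t\sum_{k=2}^nX_k\Bigr]X_1+O(1).
\]
At $x_1=\tau-\eta$ its polar part is that of $-A\prod_{k=2}^nG_\tau(x_k)$. Comparing with \eqref{Vtrig}, we find $V=V_n[\phi]$ for
\[
\phi=-t^{1-n}\bigl[(1+q)cX^2+(c'+c'')X\bigr]+\sum_\tau p_\tau G_\tau ,
\]
where the $p_\tau$ make $\phi+A$ regular at $\tau-\eta$. This last property shows that $\omega$ and $\phi^\sharp$ have the same double poles at the half-periods. The factors containing $\alpha$ cancel in $\omega$, so its other poles are simple and lie in $\pm\eta+\frac12\Lambda$. At infinity both $\omega$ and $\phi^\sharp$ equal
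\[
t^{2-2n}\bigl[qc^2X^4+q^{1/2}c(c'+c'')X^3\bigr]+O(X^2).
\]
So $(\phi,\omega)$ is a Heun pair.

Finally, every trigonometric $G$ with $G_\infty\ne0$ is obtained, up to scale, from some $t$. Heun pairs, with $\phi$ taken modulo constants, form an irreducible variety of dimension nine. The data $(\theta_0,\dots,\theta_8,\alpha)$ subject to \eqref{raiseA} also depend on nine parameters, and generically $\omega$ determines them up to finitely many choices. Hence a generic Heun pair is obtained.
\end{proof}

For $n=1$ the same verification shows that the rational Heun operator of \cite{TVZ} is given by a Heun pair. The last condition in \eqref{raiseA} then reduces to the relation between the extreme coefficients of the polynomial $Q_8$ found there.

\section{Concluding remarks}\label{sec:concl}

We have found that, in three or more variables and with hyperoctahedral symmetry, the Ruijsenaars--van Diejen Hamiltonians and their degenerations are the only integrable operators of level one that do not separate. Commutativity determines the pair interaction, and it imposes on the one-body part exactly the Heun condition \eqref{Heunpair}. On the Askey--Wilson grid, the raising property selects the same Hamiltonians among operators with pair interactions.

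Some points have not been settled. For the degenerate members of class (c) we have constructed only $H_2$, and we have not listed the operators (b) that admit $H_2$ and $H_3$. Theorem \ref{thm:main} does not cover $n=2$, where \eqref{E1} is absent and the differential case \cite{OO} suggests additional families. It also leaves out steps of finite order.

It would be natural to repeat the analysis with permutation symmetry only, since the many-particle versions of $A^{(2)}$, $A^{(3)}$ and $A^{(4)}$ are not invariant under sign changes. One may also ask whether a finer flag of symmetric rational functions, depending on $t$, would allow the assumption of pair interactions to be dropped from Theorem \ref{thm:raise}.

\begin{thebibliography}{99}

\bibitem{AN} F.~Atai and M.~Noumi, {\it Eigenfunctions of the van Diejen model generated by gauge and integral transformations}, arXiv:2203.00498.

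\bibitem{BTVZ} P.~Baseilhac, S.~Tsujimoto, L.~Vinet and A.~Zhedanov, {\it The Heun-Askey-Wilson algebra and the Heun operator of Askey-Wilson type}, Ann. Henri Poincar\'e {\bf 20} (2019), 3091--3112.

\bibitem{BVZ} P.~Baseilhac, L.~Vinet and A.~Zhedanov, {\it The $q$-Heun operator of big $q$-Jacobi type and the $q$-Heun algebra}, arXiv:1808.06695.

\bibitem{BB2} H.~W.~Braden and J.~G.~B.~Byatt-Smith, {\it On a functional differential equation of determinantal type}, arXiv:math/9804082.

\bibitem{BB} J.~G.~B.~Byatt-Smith and H.~W.~Braden, {\it On a functional equation of Ruijsenaars}, arXiv:nlin/0201014.

\bibitem{Diejen} J.~F.~van Diejen, {\it Integrability of difference Calogero-Moser systems}, J. Math. Phys. {\bf 35} (1994), 2983--3004.

\bibitem{Inozemtsev} V.~I.~Inozemtsev, {\it Lax representation with spectral parameter on a torus for integrable particle systems}, Lett. Math. Phys. {\bf 17} (1989), 11--17.

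\bibitem{IS} V.~I.~Inozemtsev and R.~Sasaki, {\it On the integrability of classical Ruijsenaars-Schneider model of $BC_2$ type}, arXiv:hep-th/0108155.

\bibitem{KH1} Y.~Komori and K.~Hikami, {\it Quantum integrability of the generalized elliptic Ruijsenaars models}, J. Phys. A {\bf 30} (1997), 4341--4364.

\bibitem{KH2} Y.~Komori and K.~Hikami, {\it Conserved operators of the generalized elliptic Ruijsenaars models}, J. Math. Phys. {\bf 39} (1998), 6175--6190.

\bibitem{OO} H.~Ochiai and T.~Oshima, {\it Commuting differential operators of type $B_2$}, Funkcial. Ekvac. {\bf 46} (2003), 297--336.

\bibitem{OOS} H.~Ochiai, T.~Oshima and H.~Sekiguchi, {\it Commuting families of symmetric differential operators}, Proc. Japan Acad. Ser. A {\bf 70} (1994), 62--66.

\bibitem{OS} T.~Oshima and H.~Sekiguchi, {\it Commuting families of differential operators invariant under the action of a Weyl group}, J. Math. Sci. Univ. Tokyo {\bf 2} (1995), 1--75.

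\bibitem{Rains} E.~M.~Rains, {\it Elliptic double affine Hecke algebras}, SIGMA {\bf 16} (2020), 111, arXiv:1709.02989.

\bibitem{Rui87} S.~N.~M.~Ruijsenaars, {\it Complete integrability of relativistic Calogero-Moser systems and elliptic function identities}, Commun. Math. Phys. {\bf 110} (1987), 191--213.

\bibitem{Rui04} S.~N.~M.~Ruijsenaars, {\it Integrable $BC_N$ analytic difference operators: hidden parameter symmetries and eigenfunctions}, in New Trends in Integrability and Partial Solvability, Kluwer, Dordrecht, 2004, 217--261.

\bibitem{Takemura} K.~Takemura, {\it Degenerations of Ruijsenaars-van Diejen operator and $q$-Painlev\'e equations}, J. Integrable Syst. {\bf 2} (2017), xyx008, arXiv:1608.07265.

\bibitem{TVZ} S.~Tsujimoto, L.~Vinet and A.~Zhedanov, {\it The rational Heun operator and Wilson biorthogonal functions}, Ramanujan J. {\bf 61} (2023), 7--29.

\bibitem{TVZ2} S.~Tsujimoto, L.~Vinet and A.~Zhedanov, {\it Ruijsenaars-van Diejen-Takemura Hamiltonians as rational Heun operators}, arXiv:2603.15595.

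\bibitem{TVZ3} S.~Tsujimoto, L.~Vinet and A.~Zhedanov, {\it Rational Heun operators on $q$-linear grids}, arXiv:2606.06863.

\end{thebibliography}

\end{document}
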